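\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\cat[1]{\mathbf{#1}}

\title{Minimal Dominating Sets in a Tree:\\ The Sharp Bound without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rote proved that the number of minimal dominating sets in an $n$-vertex tree never exceeds $2\lambda^{n-2}$, where $\lambda=\sqrt[13]{95}$, and that this is sharp up to a constant factor. His argument rests on a six-dimensional polytope and $55^2$ containments verified by computer. We prove the same upper and lower bounds by hand. The upper bound comes from a smallest counterexample, four cases, and six inequalities, each of which is settled by a single evaluation.
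\end{abstract}

\section{Introduction}

\paragraph{Problem Statement.}
A vertex of a graph \emph{dominates} itself and its neighbors. A vertex set $D$ is \emph{dominating} if its elements together dominate all vertices. A \emph{private neighbor} of $x\in D$ is a vertex, possibly $x$, whose only dominator in $D$ is $x$. A dominating set is \emph{minimal} under inclusion precisely when all its elements have private neighbors. We write $M(T)$ for the number of minimal dominating sets of a tree $T$, and $|T|$ for its number of vertices. How large can $M(T)$ be when $|T|=n$?

\paragraph{Results.}
We give a new proof of the main theorem of Rote~\cite{rote-soda,rote}.

\begin{theorem}[Rote]\label{main}
Put $\lambda=\sqrt[13]{95}=1.4194908\ldots$
\begin{enumerate}
\item Every tree $T$ on $n$ vertices satisfies $M(T)\le 2\lambda^{n-2}<0.992579\,\lambda^n$.
\item For each $n\ge1$, some tree $T$ on $n$ vertices satisfies $M(T)\ge 0.649748\,\lambda^n$.
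\item For each $n=13k+1$, some tree $T$ on $n$ vertices satisfies $M(T)\ge 95^k>0.704477\,\lambda^n$.
\end{enumerate}
\end{theorem}

The proof is self-contained. In Part~2 it gives the slightly better constant $0.653$.

\paragraph{Previous Results.}
Krzywkowski~\cite{krz} obtained the upper bound $1.4656^n$, and Golovach, Heggernes, Kant\'e, Kratsch and Villanger~\cite{ghkkv} lowered it to $3^{n/3}$.

Rote~\cite{rote} encoded a rooted tree by a vector of six counts, in such a way that joining two trees is a bilinear operation. He then found a polytope, generated by 55 vectors, that is closed under this operation. The 3025 products of these vectors are checked by a program, with coefficients supplied by linear programming. His proof of Part~2 draws on a computed table of optimal trees with up to 37 vertices. (The same paper contains an enumeration algorithm, which is independent of Theorem~\ref{main} and is not treated here.)

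Rosenfeld~\cite{ros1,ros2} extended the polytope method to other kinds of vertex sets, and Bui~\cite{bui} studied the growth of bilinear maps in general. For dominating sets of \emph{minimum} size, which form a subfamily of the minimal ones, Taletskii~\cite{tal} proved the weaker bound $1.4205^n$. We know of no earlier proof of Theorem~\ref{main} that can be checked without a computer.

\paragraph{Techniques.}
From Rote we take the snowflakes of Section~\ref{lower}, the six counts and their recursion (rederived in Section~\ref{counting}), and the idea of comparing the vector of one tree with a combination of the vectors of others. The small members of the four families in Section~\ref{families} occur among the vertices of his polytope. Two further devices are standard: reducing a smallest counterexample near its leaves, as in~\cite{admr}, and exempting a vertex from the need to be dominated, as in branching arguments like~\cite{fgps}.

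The simplification has two sources. First, we bound a different count, in which the root is exempt. Its sharp bound is exactly $\lambda^n$, and Part~1 follows in a few lines. Second, we do not look for a set of vectors that is closed under composition. In a smallest counterexample, every smaller tree that can be substituted for a subtree gives a linear inequality on the \emph{rest} of the tree. A few such inequalities force all subtrees into four explicit families, and these contain no counterexample.

\section{Preliminaries}

For a vertex $v$ of a rooted tree $T$, let $T_v$ be the subtree formed by $v$ and its descendants. The \emph{branches} at a vertex are the subtrees $T_v$ of its children $v$. An \emph{arm} is a rooted tree with two vertices.

We often use $2^k\le\lambda^{2k}$ without comment. The following values are rounded down; further powers come from $\lambda^{13}=95$.
\[
\small
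\begin{array}{c|ccccccccc}
n&2&3&4&5&6&8&9&11&12\\\hline
\lambda^n&2.0149&2.8602&4.0600&5.7631&8.1807&16.4839&23.3987&47.1474&66.9254
\end{array}
\]

\begin{lemma}\label{numbers}
The inequalities \textup{(a)--(f)} hold for all integers $k\ge0$, with $t=2^k$.
\[
\begin{array}{lr@{{}\le{}}l|c|l}
&\multicolumn{2}{c|}{}&\text{critical }k&\text{comparison at this }k\\\hline
\textup{(a)}&3t-1&\lambda^{2k+3}&5&95=95\\
\textup{(b)}&t-1&\frac23\lambda^{2k+1}&7&127<127.6\\
\textup{(c)}&1.47\,t-0.19&\lambda^{2k+1}&4&23.33<23.39\\
\textup{(d)}&5.955\,t-0.53&\lambda^{2k+5}&3&47.11<47.14\\
\textup{(e)}&4.28\,t-0.33&2.06\,\lambda^{2k+2}&3&33.91<33.95\\
\textup{(f)}&3.015\,t-0.25&1.022\,\lambda^{2k+3}&3&23.87<23.91
\end{array}
\]
\end{lemma}

\begin{proof}
For $\alpha,\beta>0$, the ratio $(\alpha2^k-\beta)/\lambda^{2k}$ increases from $k$ to $k+1$ if and only if $2^k<c\beta/\alpha$, where $c=(\lambda^2-1)/(\lambda^2-2)$ lies between 67 and 69. The ratio is therefore largest at the first $k$ with $2^k\ge c\beta/\alpha$. This is the critical $k$ in the table, and the last column compares the two sides there.
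\end{proof}

\section{Lower Bound Examples: Snowflakes and Arms}\label{lower}

The \emph{snowflake} $F_k$ is a path $xyz$ with $k$ arms attached to $z$. It is rooted at $x$ and has $2k+3$ vertices. Let $T$ be a tree whose branches at the root $r$ are $j$ arms and the snowflakes $F_{k_1},\dots,F_{k_m}$. We claim that
\begin{equation}\label{eq:lower}
M(T)\ge 2^j\prod_{i=1}^m(3\cdot2^{k_i}-1).
\end{equation}
The arms, including those inside the snowflakes, and the triples $\{x,y,z\}$ partition $T-r$. Each part is the closed neighborhood of a vertex, so every dominating set meets it. Form $D$ by picking one vertex from each part, avoiding in each snowflake the single choice that leaves $z$ undominated. Then $D\cup\{r\}$ is dominating, and any minimal dominating subset of it contains all of $D$. Different choices of $D$ thus give different minimal dominating sets, which proves~\eqref{eq:lower}.

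Taking $k$ copies of $F_5$ and $j=0$ proves Part~3 of Theorem~\ref{main}, as $1/\lambda>0.704477$.

For Part~2, suppose first that $n\notin\{2,4,\dots,12\}$. Then $n=1+13k+2j$ with $k\ge0$ and $0\le j\le12$. Take $k$ copies of $F_5$ and $j$ arms. If $j\le10$, then
\[
M(T)/\lambda^n\ge(2/\lambda^2)^j/\lambda\ge2^{10}/\lambda^{21}>0.653 .
\]
If $j\ge11$, exchange eleven arms for two copies of $F_4$; the ratio is then at least $(47/\lambda^{11})^2\cdot2/\lambda^3>0.69$. Finally, for even $n\le12$, attach a leaf to each vertex of a path on $n/2$ vertices. Picking one vertex from each of the $n/2$ pairs gives $2^{n/2}>0.95\,\lambda^n$ minimal dominating sets.

\section{Counting Partial Solutions: Product Formulas}\label{counting}

A \emph{partial solution} in a rooted tree $B$ is a vertex set $D$ such that every non-root vertex is dominated and every non-root element of $D$ has a private neighbor. Following Rote, we sort the partial solutions by the state of the root $s$. The last column is explained below.
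\begin{center}
\begin{tabular}{c|l|l}
&state of the root&requirement\\\hline
$\cat G$&$s\in D$ has a private neighbor other than $s$&none\\
$\cat S$&$s\in D$ is its own only private neighbor&$y\notin D$\\
$\cat L$&$s\in D$ has no private neighbor&$y$ is private for $s$\\
$\cat d$&$s\notin D$ is dominated, and $\cat p$ does not apply&none\\
$\cat p$&$s\notin D$ is the only private neighbor of some vertex&$y\notin D$\\
$\cat f$&$s\notin D$ is undominated&$y\in D$
\end{tabular}
\end{center}
The vector $[B]=(G,S,L,d,p,f)$ records how many partial solutions fall in each category. We also use the sums
\[
A=G+d+f,\quad M=G+S+d+p,\quad E=d+p,\quad X=G+S+L,\quad Y=d+f .
\]
Here $M=M(B)$ is the number of minimal dominating sets, and $E\le M$.

\begin{lemma}\label{recursion}
\begin{enumerate}
\item If the branches at the root of $B$ are indexed by $i$, then
\begin{align*}
X&=\prod_i A_i,& S+L&=\prod_i(G_i+d_i),& S&=\prod_i d_i,\\
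Y&=\prod_i M_i,& f&=\prod_i E_i,& p&=\sum_i L_i\prod_{j\ne i}E_j .
\end{align*}
\item If the roots of two disjoint trees $B$ and $B'$ are joined by an edge, the number of minimal dominating sets of the resulting tree is
\[
GA'+SY'+Lf'+dM'+pE'+fX'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let a rooted tree be attached to the rest of a larger tree by a single edge $sy$ at its root $s$, and let $D$ be a vertex set of the larger tree. Within the attached tree, only the domination of $s$ depends on the outside, and only $s$ can have a private neighbor outside. Hence its vertices are all dominated, and those in $D$ all have private neighbors, if and only if $D$ restricts to a partial solution whose requirement in the table is met.

(1) Apply this to each branch, with $y$ the root of $B$. If $y\in D$, the admissible categories are $\cat G,\cat d,\cat f$. A child is a private neighbor of $y$ exactly when its category is $\cat f$, and $y$ is its own private neighbor exactly when $\cat G$ does not occur. This gives the first line.

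If $y\notin D$, either all branches have categories among $\cat G,\cat S,\cat d,\cat p$, or one has category $\cat L$ and the others have $\cat d$ or $\cat p$. The second alternative is category $\cat p$ for $B$. In the first, $y$ is undominated exactly when only $\cat d$ and $\cat p$ occur. This gives the second line.

(2) The formula lists the pairs of categories that meet each other's requirements.
\end{proof}

Four consequences of Part~1 will be useful.
\begin{itemize}
\item[(i)] We always have $L\le Y$, since $G_i+d_i\le M_i$.
\item[(ii)] Putting a new root above the old one changes $(G,S,L,d,p,f)$ into $(f,d,G,G+S,L,d+p)$. A single vertex has vector $(0,1,0,0,0,1)$, so an arm has vector $(1,0,0,1,0,0)$.
\item[(iii)] Adding an arm at the root doubles $G$ and $Y$ and preserves $S,p,f$. As $A=G+Y$ and $M=A+S+p-f$, adding $j$ arms changes $M$ into $M+(2^j-1)A$.
\item[(iv)] If a child of the root is a leaf, then $[B]=(\prod A_i,0,0,\prod M_i,0,0)$, with products over the other branches.
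\end{itemize}

\section{The Upper Bound}

\begin{proposition}\label{key}
Every rooted tree $T$ satisfies $A(T)\le\lambda^{|T|}$.
\end{proposition}

Part~1 of Theorem~\ref{main} follows by induction on $n$. It holds for $n=1$. For $n\ge2$, root $T$ at the neighbor of a leaf. The other branches have $n-2$ vertices in total, and $2/\lambda^2<0.992579<1$. So (iv), the proposition and the induction hypothesis give
\[
M(T)=\prod A_i+\prod M_i\le2\lambda^{n-2}.
\]
The rest of this section proves Proposition~\ref{key}.

\subsection{Four families of trees}\label{families}

For $k\ge0$, let $C_k$ be a root with $k$ arms, and let $P_k$ be $C_k$ with a new root on top. Thus $C_0$ is a single vertex and $P_0$ is an arm. Let $Q_k$ be a root whose branches are $k$ arms and one copy of $P_1$, and let $R_k$ be $Q_k$ with a new root on top. We call all these trees \emph{standard}. With $t=2^k$, Lemma~\ref{recursion} gives:
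\[
\begin{array}{c|c|l|ccc}
B&|B|&[B]&A&M&E\\\hline
C_k&2k+1&(0,\,1,\,t-1,\,t-1,\,0,\,1)&t&t&t-1\\
P_k&2k+2&(1,\,t-1,\,0,\,1,\,t-1,\,t-1)&t+1&2t&t\\
Q_k&2k+5&(t,\,1,\,2t-1,\,4t-2,\,0,\,2)&5t&5t-1&4t-2\\
R_k&2k+6&(2,\,4t-2,\,t,\,t+1,\,2t-1,\,4t-2)&5t+1&7t&3t
\end{array}
\]
From $t\le\lambda^{2k}$, and from Lemma~\ref{numbers}(b) for $E(C_k)$ and $E(Q_k)=2(2^{k+1}-1)$, we get the componentwise bounds
\begin{equation}\label{eq:standard}
\frac{(A,M,E)}{\lambda^{|B|}}\le
\begin{cases}
(1,\ 1,\ \lambda^{-2})&\text{for }B=P_k,\\
(0.87,\ 0.87,\ 2/3)&\text{for }B=C_k,Q_k,R_k.
\end{cases}
\end{equation}
In particular, standard trees satisfy Proposition~\ref{key}.

\subsection{The context of a subtree}

Let $\sigma(B)$ be the number of vertices of $B$ that have a grandchild. We call one rooted tree \emph{smaller} than another if its pair $(\sigma(B),|B|)$ is lexicographically smaller. A smaller tree may have more vertices; this lets us add arms freely. Suppose that Proposition~\ref{key} fails, and fix a smallest counterexample $T$, with root $r$.

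Extend $T$ above its root by a path $rr'r''$, and call the result $T^+$. The \emph{context} of a vertex $v\in T$ is the tree $T^+-T_v$, rooted at the parent of $v$ (which is $r'$ if $v=r$). \emph{In a context we count only those partial solutions that contain $r'$.} Lemma~\ref{recursion} and (i)--(iii) remain valid with this convention, since they come from splitting a set into its restrictions. We denote the counts for the context of $v$, divided by $\lambda^{|T|-|T_v|}$, by $A_v,M_v,f_v$, and so on. The context of $r$ has vector $(1,0,0,0,0,0)$, so
\[
A_r=M_r=X_r=1,\qquad Y_r=E_r=f_r=L_r=0 .
\]
By Lemma~\ref{recursion}(2), $A(T)$ is therefore the number of minimal dominating sets of $T^+$ that contain $r'$.

If $v$ has parent $u\in T$, the branches at the root of its context are the context of $u$ and the subtrees $T_w$ of the siblings $w$ of $v$. Hence
\begin{equation}\label{eq:down}
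X_v=\frac{A_u}\lambda\prod_w\frac{A(T_w)}{\lambda^{|T_w|}},\qquad
Y_v=\frac{M_u}\lambda\prod_w\frac{M(T_w)}{\lambda^{|T_w|}},\qquad
f_v=\frac{E_u}\lambda\prod_w\frac{E(T_w)}{\lambda^{|T_w|}}.
\end{equation}

Define the linear function
\[
\varphi_v(G,S,L,d,p,f)=GA_v+SY_v+Lf_v+dM_v+pE_v+fX_v .
\]
By Lemma~\ref{recursion}(2), substituting a rooted tree $B$ for $T_v$ yields a tree with $A=\lambda^{|T|-|T_v|}\varphi_v[B]$. If $B$ is smaller than $T_v$, this tree is smaller than $T$: the vertex $v$ is not a leaf, so its proper ancestors have grandchildren already. Consequently, for every $v\in T$,
\begin{equation}\label{eq:min}
\varphi_v[T_v]>\lambda^{|T_v|},\qquad\text{whereas}\qquad
\varphi_v[B]\le\lambda^{|B|}\ \text{ for all $B$ smaller than $T_v$.}
\end{equation}

\begin{lemma}\label{context}
Let $v$ be a vertex of $T$ that has a grandchild.
\begin{enumerate}
\item $M_v\le1$, \ $A_v+M_v\le2.015$, and $A_v\le1.063$.
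\item $X_v+Y_v\le\lambda$. If $\sigma(T_v)\ge3$, then $X_v+Y_v+E_v\le2.15$.
\item If $v\ne r$, then $X_v\le0.75$.
\item If $v$ has a sibling, and the subtrees of all its siblings are standard, then
\[
(X_v,\ X_v+Y_v,\ f_v)\le(0.75,\ \lambda,\ 0.35)
\quad\text{or}\quad
(X_v,\ X_v+Y_v,\ f_v)\le(0.66,\ 1.28,\ 0.47).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for $v=r$. Otherwise, delete $T_v$ and attach $j\ge0$ arms to the parent of $v$. This decreases $\sigma$, so (iii) gives $M_v+(2^j-1)A_v\le\lambda^{2j}$. Take $j=0,1,6$.

(2) Apply \eqref{eq:min} to $C_0$ and to $P_6$, noting that $\sigma(P_6)=2$ and $\lambda^{14}/63<2.15$.

(3) The subtrees of the siblings are smaller than $T$, so they satisfy Proposition~\ref{key}. By \eqref{eq:down} and Part~1 for the parent $u$, we get $X_v\le1.063/\lambda<0.75$.

(4) Insert \eqref{eq:standard} into \eqref{eq:down}, using $A_u/\lambda\le0.75$ and $E_u\le M_u\le1$. If some sibling carries a tree $P_k$, then $f_v\le\lambda^{-3}<0.35$, and Parts~2 and~3 complete the first alternative. Otherwise $X_v\le0.87\cdot0.75<0.66$, $Y_v\le0.87/\lambda<0.62$, and $f_v\le2/(3\lambda)<0.47$.
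\end{proof}

\subsection{A lowest nonstandard subtree}

Since $T$ is not standard, there is a vertex $u$ such that $T_u$ is not standard but all branches at $u$ are. We contradict \eqref{eq:min} in each of four cases, which together cover all possibilities. Throughout, $t=2^k$.

\paragraph{Case 1: some branch at $u$ is $C_0$.}
By (iv) and \eqref{eq:standard}, we have $[T_u]\le\lambda^{|T_u|-2}[P_0]$. As $T_u$ is not standard, it has at least three vertices, so $P_0$ is smaller than $T_u$. Hence $\varphi_u[T_u]\le\lambda^{|T_u|}$.

\paragraph{Case 2: some branch $T_v$ at $u$ is $C_k$ with $k\ge1$, or $Q_k$ with $k\ge0$.}
The vertex $v$ has a sibling, since otherwise $T_u$ would be $P_k$ or $R_k$. By Lemma~\ref{context}(1),
\begin{align*}
\varphi_v[C_k]&=(X_v+Y_v)+(t-1)(M_v+f_v)\le(X_v+Y_v)+(t-1)(1+f_v),\\
\varphi_v[Q_k]&=t(A_v+M_v)+(3t-2)M_v+X_v+(X_v+Y_v)+(2t-1)f_v\\
&\le5.015\,t-2+X_v+(X_v+Y_v)+(2t-1)f_v .
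\end{align*}
In the first alternative of Lemma~\ref{context}(4), these are at most $\lambda t$ and $5.715\,t<\lambda^5t$, respectively. In the second, they are at most $1.47\,t-0.19$ and $5.955\,t-0.53$, and Lemma~\ref{numbers}(c,d) applies. Either way, $\varphi_v[T_v]\le\lambda^{|T_v|}$.

\paragraph{Case 3: some branch $T_v$ at $u$ is $R_k$.}
The table in Section~\ref{families} shows that
\[
[R_k]=2[P_k]+(t-1)\bigl([C_0]+[C_1]\bigr)+(0,2,1,0,1,2).
\]
The value of $\varphi_v$ on the last vector is $\rho=2(X_v+Y_v)+E_v+f_v$. We claim that $\rho\le3.95$. Note that $\sigma(T_u)>\sigma(R_k)=4$, so all of Lemma~\ref{context}(2) is available at $u$ and at $v$.

If $v$ has a sibling, Lemma~\ref{context}(2,4) gives
\[
\rho=(X_v+Y_v+E_v)+(X_v+Y_v+f_v)\le2.15+1.77 .
\]
If not, then $\lambda(E_v+f_v)=X_u+E_u$ by (ii). The identity $X+E=M+L$ and (i) give
\[
2(X_u+E_u)\le M_u+(X_u+Y_u+E_u)\le3.15,
\]
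so $\rho\le2\lambda+1.575/\lambda<3.95$. This proves the claim.

The trees $P_k$, $C_0$ and $C_1$ are smaller than $R_k$, and $\lambda+\lambda^3<4.28$. By \eqref{eq:min} and Lemma~\ref{numbers}(e),
\[
\varphi_v[R_k]\le2\lambda^{2k+2}+4.28\,(t-1)+3.95\le4.06\,\lambda^{2k+2}\le\lambda^{2k+6}.
\]

\paragraph{Case 4: all branches at $u$ belong to the family $P$.}
They are not all arms, since $T_u$ is not standard. Single out a branch $P_k$ with $k\ge1$. Let the other branches have $m$ vertices in total, and let $\alpha,\beta,\varepsilon$ be the products of their values of $A,M,E$, respectively. By Lemma~\ref{recursion}(1), the tree $T_u$ has
\[
X=(t+1)\alpha,\qquad Y=2t\beta,\qquad f=t\varepsilon,\qquad p=0,
\]
while $S$ and $L$ do not depend on $k$. Let $B$ be the smaller tree obtained from $T_u$ by changing the chosen branch to $P_{k-1}$. Then
\[
[T_u]-[B]=2^{k-1}\Delta,\qquad\text{where }\Delta=(\alpha,0,0,2\beta-\varepsilon,0,\varepsilon).
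\]
Since $|T_u|=m+2k+3=|B|+2$, the two inequalities in \eqref{eq:min} imply
\begin{equation}\label{eq:delta}
\varphi_u(\Delta)=\alpha A_u+(2\beta-\varepsilon)M_u+\varepsilon X_u>(\lambda^2-1)(\lambda^2/2)^{k-1}\lambda^{m+3}.
\end{equation}

Suppose that one of the other branches is $P_l$ with $l\ge1$. As $2^l+1\le0.75\,\lambda^{2l+2}$, we have $\alpha\le0.75\,\lambda^m$. Moreover $\varepsilon\le\beta\le\lambda^m$ and $M_u,X_u\le1$. Thus
\[
\varphi_u(\Delta)\le1.063\,\alpha+2\beta<2.8\,\lambda^m<\lambda^{m+3},
\]
contrary to \eqref{eq:delta}.

So the other branches are $j\ge0$ arms, and $m=2j$, $\alpha=\beta=2^j$, $\varepsilon=1$. Since $T_u\ne Q_j$, we have $k\ge2$, and the right side of \eqref{eq:delta} exceeds $1.022\,\lambda^{2j+3}$. If $u\ne r$, however, Lemma~\ref{context}(1,3) and Lemma~\ref{numbers}(f) give
\[
\varphi_u(\Delta)=2^j(A_u+M_u)+(2^j-1)M_u+X_u\le3.015\cdot2^j-0.25\le1.022\,\lambda^{2j+3}.
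\]
Hence $u=r$, and we know the whole tree. It has $S+L=2^{j+1}$, so by Lemma~\ref{numbers}(a),
\[
A(T)=X-(S+L)+Y=2^j(3t-1)\le\lambda^{2j+2k+3}=\lambda^{|T|}.
\]
This last contradiction proves Proposition~\ref{key}, and with it Theorem~\ref{main}.\qed

\section{Outlook and Open Questions}

The final line of the proof shows where $\lambda$ comes from. It is the largest of the numbers $(3\cdot2^k-1)^{1/(2k+3)}$, and the snowflake $F_5$ attains equality in Proposition~\ref{key}. The other five inequalities of Lemma~\ref{numbers} are strict.

The families $Q_k$ and $R_k$ are needed only because Case~4 narrowly fails for $k=1$, where \eqref{eq:delta} offers the factor $\lambda^2-1\approx1.015$ in place of $1.022$. Can a sharper estimate of the context remove them? It would also be interesting to know which of Rosenfeld's computer-assisted bounds~\cite{ros1,ros2} admit a proof of the present kind.

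\end{document}
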